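\documentclass[11pt,centertags]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathcal C}}
\newcommand{\Bhat}{\widehat{\mathcal B}}

\begin{document}

\title[Bounded counting functions]{Bounded counting functions\\ on free groups and free monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Talambutsa proved that, modulo bounded functions, all linear relations between counting functions on a free monoid or free group of rank at least two follow from the left- and right-extension relations. We give a short direct proof, which is the same for monoids and groups. A bounded sum of counting functions becomes constant once its argument is padded on both sides. It is therefore a function of the prefix plus a function of the suffix, and such functions are combinations of extension relations. The same observation yields the relations between Brooks quasimorphisms and the explicit bases of Hartnick and Talambutsa, as corrected by Kiyashko.
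\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting functions}

Fix $n\geq 2$. Let $M_n$ and $F_n$ be the free monoid and the free group on $S=\{a_1,\dots,a_n\}$, and let $G$ stand for either of them. The \textbf{letters} of $G$ are the elements of $S$ if $G=M_n$, and the elements of $S\cup S^{-1}$ if $G=F_n$. A \textbf{word} is an element of $G$, always written in reduced form. The empty word is $e$, and $|v|$ is the length of $v$. We write a product of words only when no cancellation occurs. In particular, a sum over terms indexed by $sw$ or by $ws$ runs over those letters $s$ for which this product is reduced.

For $w\neq e$, the \textbf{counting function} $\rho_w\colon G\to\R$ assigns to $v$ the number of occurrences of $w$ as a block of consecutive letters of $v$, overlaps being allowed. We also put $\rho_e(v):=|v|$. Let $\mathcal C(G)$ be the real span of the counting functions. We write $f\sim f'$ if $f-f'$ is bounded, and $\Chat(G)$ for the space of equivalence classes $[f]$ with $f\in\mathcal C(G)$. This article is about the linear relations between the classes $[\rho_w]$.

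\subsection{Motivation and earlier work}

The question comes from bounded cohomology. Brooks \cite{Brooks} used the quasimorphisms
\[
\phi_w:=\rho_w-\rho_{w^{-1}}\qquad(w\in F_n)
\]
to produce classes in $H^2_b(F_n;\R)$. The span of the $[\phi_w]$ is the \textbf{Brooks space} $\Bhat(F_n)\subset\Chat(F_n)$. Infinite linearly independent families in this space were found by Mitsumatsu \cite{Mitsumatsu}, Faiziev \cite{Faiziev} and Grigorchuk \cite{Grigorchuk}. Hartnick and Talambutsa \cite{HT} determined all relations and wrote down bases. Their results underlie the algorithms of \cite{HT2,KT}.

We know of two complete proofs. The original one \cite{HT} works with words of one length at a time and compares two dimensions. One is bounded below using the connectedness of a de Bruijn graph, and the other is bounded above using a triangular system of linear functionals. Kiyashko \cite{Kiyashko} found a simpler proof and corrected the basis for $F_n$. He first proves the basis theorem, by a rewriting induction and by evaluation on several families of test words, with separate arguments for monoids, groups and quasimorphisms. He then deduces the description of the relations. It is also noted in \cite{HT} that the relations between quasimorphisms can be deduced from the preprint version of \cite{CW}.

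\subsection{The relation theorem}

Let $\R[G]$ be the real vector space with basis $\{\delta_w\mid w\in G\}$. We write its elements as $c=\sum c_w\delta_w$ and put $\rho(c):=\sum c_w\rho_w$. The \textbf{relation spaces} are
\begin{align*}
K(G)&:=\Big\{c\in\R[G]\;\Big|\;\sum c_w\rho_w\text{ is bounded}\Big\},\\
K_{\rm sym}(F_n)&:=\Big\{c\in\R[F_n]\;\Big|\;\sum c_w\phi_w\text{ is bounded}\Big\}.
\end{align*}
For a word $w$, the \textbf{left-} and \textbf{right-extension relations} and, if $G=F_n$, the \textbf{symmetry relation} are
\[
l_w:=\delta_w-\sum_s\delta_{sw},\qquad r_w:=\delta_w-\sum_s\delta_{ws},\qquad s_w:=\delta_w+\delta_{w^{-1}}.
\]
The main theorem of \cite{HT} reads as follows.

\begin{thm}[{Hartnick--Talambutsa \cite[Theorem 1.3]{HT}}]\label{ThmRelations}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item $K(M_n)=\operatorname{span}\{l_w,r_w\mid w\in M_n\}$.
\item $K(F_n)=\operatorname{span}\{l_w,r_w\mid w\in F_n\}$.
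\item $K_{\rm sym}(F_n)=\operatorname{span}\{l_w,r_w,s_w\mid w\in F_n\}$.
\end{enumerate}
\end{thm}

Our proof needs no graphs, dimension counts, normal forms or induction. For monoids the idea is this. If $f\in\mathcal C(M_n)$ is bounded and $N$ is large, then $f(a_1^Nva_1^N)$ does not depend on $v$. The difference between this constant and $f(v)$ comes from the two ends of $v$. Now $\rho(l_w)$ and $\rho(r_w)$ are the indicator functions of ``begins with $w$'' and ``ends with $w$'', so $f$ is a linear combination of them. For groups one only has to choose the padding so that nothing cancels.

\subsection{The basis theorem}

The same padding gives the second main result of \cite{HT}.

\begin{thm}[{\cite[Theorem 1.5]{HT}, as corrected in \cite{Kiyashko}}]\label{ThmBasis}
Let $W\subset M_n$ consist of $e$ and the words which neither begin nor end with $a_1$. Let $W'\subset F_n$ consist of $e$ and the words which begin with neither $a_1$ nor $a_2a_1^{-1}$, and end with neither $a_1^{-1}$ nor $a_1a_2^{-1}$.
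\begin{enumerate}[(i)]
\item The classes $[\rho_w]$ with $w\in W$ are a basis of $\Chat(M_n)$.
\item The classes $[\rho_w]$ with $w\in (W'\cup\{a_1^{-1}\})\setminus\{a_2\}$ are a basis of $\Chat(F_n)$.
\item Choose one word from each pair $\{w,w^{-1}\}$ in $(W'\setminus\{e\})\cup\{a_1,a_1^{-1}\}$, and call the resulting set $W_+$. The classes $[\phi_w]$ with $w\in W_+$ are a basis of $\Bhat(F_n)$.
\end{enumerate}
\end{thm}

\begin{rem}
In the original statement of (ii) the word $a_2$ is not removed. Kiyashko observed that the family is then linearly dependent. The dependence is given by \eqref{Theta} below, and Proposition \ref{PropBounded} shows that it is the only one.
\end{rem}

\subsection{Sources of the argument}

Lemma \ref{LemBasic} is standard and appears in both \cite{HT} and \cite{Kiyashko}. Both papers also evaluate counting functions on powers of words containing long blocks of $a_1^{\pm1}$, and the words in Lemma \ref{LemPadding} are close to Kiyashko's test words. There such words serve to prove the linear independence of a chosen family. Here we apply them to an arbitrary bounded sum and read off its expression in terms of the relations. This is in the spirit of Liv\v sic's theorem \cite{Livsic} that a function whose sums over periodic orbits vanish is a coboundary. The rewriting in Lemma \ref{LemSpan} is that of \cite{HT,Kiyashko}, with a simpler reason for termination. No result from these papers is assumed.

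\subsection{Organization of the article}

Section \ref{SecRelations} proves Theorem \ref{ThmRelations}, and Section \ref{SecBases} proves Theorem \ref{ThmBasis}. From now on we abbreviate $a:=a_1$ and $b:=a_2$.

\section{Relations between counting functions}\label{SecRelations}

\subsection{Prefixes and suffixes}

We first identify the extension relations as functions. For $w\neq e$, let $L_w$ and $R_w$ be the indicator functions of the sets of words which begin with $w$ and end with $w$, respectively.

\begin{lem}\label{LemBasic}
\begin{enumerate}[(i)]
\item We have $\rho(l_e)=\rho(r_e)=0$. For $w\neq e$ we have $\rho(l_w)=L_w$ and $\rho(r_w)=R_w$. In particular, all $l_w$ and $r_w$ lie in $K(G)$.
\item The functions $\rho_w$ with $w\neq e$ are linearly independent, and $\ker\rho=\R\, l_e$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The length of a word is the sum of its letter counts. For $w\neq e$, an occurrence of $w$ in $v$ either stands at the beginning of $v$ or extends to an occurrence of $sw$ for exactly one letter $s$. The same holds on the right.

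(ii) Suppose $c\neq0$ and $c_e=0$, and let $v$ be a shortest word with $c_v\neq0$. Then $\rho(c)(v)=c_v\neq0$, which proves independence. Applying this to $c-c_el_e$ for $c\in\ker\rho$ gives $c=c_el_e$.
\end{proof}

Let $N\geq1$. The \textbf{$N$-prefix} of $v$ consists of the first $N$ letters of $v$, or of all of $v$ if $|v|<N$. The \textbf{$N$-suffix} is defined likewise.

\begin{lem}\label{LemPrefix}
A function on $G\setminus\{e\}$ which depends only on the $N$-prefix is a linear combination of the $L_w$. One which depends only on the $N$-suffix is a linear combination of the $R_w$.
\end{lem}

\begin{proof}
There are finitely many $N$-prefixes $w$. The set of words with $N$-prefix $w$ has indicator function $L_w$ if $|w|=N$, and $L_w-\sum_sL_{ws}$ if $|w|<N$. Suffixes are treated symmetrically.
\end{proof}

\subsection{Padding}\label{SubsecPadding}

For $v\neq e$ we choose letters $\lambda(v)$ and $\mu(v)$ which can be attached to $v$ on the left and on the right. If $G=M_n$, put $z:=a$ and $\lambda(v):=\mu(v):=a$. If $G=F_n$, put $z:=a^{-1}$ and
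\[
\lambda(v):=\begin{cases}b&\text{if $v$ begins with $a^{-1}$},\\ a&\text{otherwise},\end{cases}
\qquad
\mu(v):=\begin{cases}b^{-1}&\text{if $v$ ends with $a$},\\ a^{-1}&\text{otherwise}.\end{cases}
\]
Note that $\lambda(v)$ depends only on the first letter of $v$, and $\mu(v)$ only on the last.

Now let $f=\sum_{1\leq|w|\leq N}c_w\rho_w$. Give each occurrence of a word $w$ the \textbf{weight} $c_w$, which is $0$ if $|w|>N$. Then $f(v)$ is the total weight of all occurrences of non-empty words in $v$. For $v\neq e$ define the reduced word
\[
\widetilde v:=\underbrace{a^N\lambda(v)}_{\text{left pad}}\;v\;\underbrace{\mu(v)z^N}_{\text{right pad}}.
\]
Let $g(v)$ be the total weight of the occurrences in $\widetilde v$ which begin in the left pad. Let $h(v)$ be the total weight of the remaining occurrences which end in the right pad. All other occurrences lie inside $v$, so
\begin{equation}\label{Split}
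f(\widetilde v)=g(v)+f(v)+h(v).
\end{equation}

\begin{lem}[Padding lemma]\label{LemPadding}
If $f$ is bounded, then $f(\widetilde v)$ has the same value $C$ for all $v\neq e$.
\end{lem}

\begin{proof}
Consider the reduced word $(\widetilde vb)^k$ with $k\geq1$. An occurrence of length at most $N$ either lies in one of the $k$ copies of $\widetilde v$ or contains one of the $k$ appended letters $b$. In the second case it lies in the block $z^Nba^N$ around that letter, or in the final block $z^Nb$. The total weight of the occurrences of the second kind is thus independent of $v$. Hence, for all $u,v\neq e$,
\[
f\big((\widetilde vb)^k\big)-f\big((\widetilde ub)^k\big)=k\,\big(f(\widetilde v)-f(\widetilde u)\big).
\]
The left-hand side is bounded in $k$, so $f(\widetilde v)=f(\widetilde u)$.
\end{proof}

\subsection{Relations on free monoids and free groups}

\begin{proof}[Proof of Theorem \ref{ThmRelations}(i) and (ii)]
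One inclusion is Lemma \ref{LemBasic}(i). For the other, let $c\in K(G)$. After subtracting $c_el_e$ we may assume that $f:=\rho(c)$ has the form considered in Subsection \ref{SubsecPadding}, for some $N\geq 1$. By \eqref{Split} and Lemma \ref{LemPadding},
\begin{equation}\label{Key}
f(v)=C-g(v)-h(v)\qquad(v\neq e).
\end{equation}

The value $g(v)$ depends only on the $N$-prefix of $v$, and $h(v)$ only on the $N$-suffix. For $|v|<N$ this says nothing. For $|v|\geq N$ it holds because the left pad is determined by the first letter of $v$, the right pad by the last, and an occurrence of length at most $N$ which meets a pad reaches fewer than $N$ letters into $v$.

Apply Lemma \ref{LemPrefix} to $C-g$ and to $h$. It shows that $f$ agrees on $G\setminus\{e\}$ with a linear combination of the $L_w$ and $R_w$, and both vanish at $e$. By Lemma \ref{LemBasic}(i), $f=\rho(d)$ for a linear combination $d$ of the $l_w$ and $r_w$. Finally, $c-d\in\R\,l_e$ by Lemma \ref{LemBasic}(ii).
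\end{proof}

\begin{example}
Take $f=\rho_{ab}-\rho_{ba}$ on $M_2$ and $N=2$. Then $\widetilde v=a^3va^3$, $C=0$, $g=L_b$ and $h=-R_b$. Formula \eqref{Key} gives $f=R_b-L_b$, and indeed $\delta_{ab}-\delta_{ba}=r_b-l_b$.
\end{example}

\begin{rem}
In Lemma \ref{LemPadding} it is enough that $f(x^k)/k\to0$ for every $x\in G$. So the proof also shows that an element of $\mathcal C(G)$ with vanishing homogenization is bounded. This is the injectivity statement in the appendix of \cite{HT}.
\end{rem}

\subsection{Relations between counting quasimorphisms}

\begin{proof}[Proof of Theorem \ref{ThmRelations}(iii)]
Let $c\mapsto c^*$ be the linear involution of $\R[F_n]$ given by $\delta_w^*:=\delta_{w^{-1}}$. Since $\sum c_w\phi_w=\rho(c-c^*)$, we have $c\in K_{\rm sym}(F_n)$ if and only if $c-c^*\in K(F_n)$. From $l_w^*=r_{w^{-1}}$, $r_w^*=l_{w^{-1}}$ and $s_w^*=s_w$ we see that $l_w$, $r_w$ and $s_w$ lie in $K_{\rm sym}(F_n)$. Conversely, if $c\in K_{\rm sym}(F_n)$, then
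\[
c=\tfrac12(c-c^*)+\tfrac12\sum_wc_ws_w,
\]
and the first summand is a linear combination of the $l_w$ and $r_w$ by part (ii).
\end{proof}

\section{Bases}\label{SecBases}

\subsection{Normal words}

Call a non-empty word \textbf{normal} if it has neither the form $\lambda(v)v$ nor the form $v\mu(v)$ with $v\neq e$. In particular, every letter is normal. In the notation of Theorem \ref{ThmBasis}, the set of normal words is
\[
W_0=\begin{cases}(W\setminus\{e\})\cup\{a\}&\text{if }G=M_n,\\ (W'\setminus\{e\})\cup\{a,a^{-1}\}&\text{if }G=F_n.\end{cases}
\]
Let $V\subset\mathcal C(G)$ be the span of the $\rho_w$ with $w\in W_0$. We show that $V$ maps onto $\Chat(G)$, and then compute the kernel from \eqref{Key}.

\begin{lem}\label{LemSpan}
Every element of $\mathcal C(G)$ is equivalent to an element of $V$.
\end{lem}

\begin{proof}
It suffices to treat $\rho_w$ with $w\neq e$. Order the letters so that $a$ is the largest and $b$ the second largest. Then $\lambda(v)$ is the largest letter which can precede $v$. Choose a second order in which $z$ is the largest letter and, if $G=F_n$, $b^{-1}$ is the second largest. In this order $\mu(v)$ is the largest letter which can follow $v$.

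We use lexicographic induction on the triple consisting of the length of $w$, its first letter in the first order, and its last letter in the second order. If $w$ is normal, there is nothing to prove. Otherwise $w=\lambda(v)v$ or $w=v\mu(v)$ with $v\neq e$, and Lemma \ref{LemBasic}(i) gives
\[
\rho_w\sim\rho_v-\sum_{s\neq\lambda(v)}\rho_{sv}\qquad\text{or}\qquad\rho_w\sim\rho_v-\sum_{s\neq\mu(v)}\rho_{vs},
\]
respectively. Every word on the right is non-empty and has a smaller triple than $w$.
\end{proof}

\subsection{Bounded sums over normal words}

On $F_n$ define $\theta:=\sum_{s\neq a}R_s-L_{a^{-1}}$, where $s$ runs over letters. This function is bounded, it vanishes at $e$, and
\[
\theta(v)=1-L_{a^{-1}}(v)-R_a(v)\qquad(v\neq e).
\]
Expand the definition by Lemma \ref{LemBasic}(i). The terms $\rho_{a^{-1}}$ and $\rho_{sa^{-1}}$ cancel, and we obtain
\begin{equation}\label{Theta}
\theta=\sum_{s\neq a^{\pm1}}\rho_s-\sum_{s\neq a,\ t\neq a^{-1}}\rho_{st}
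=\sum_{w\in W',\,|w|=1}\rho_w-\sum_{w\in W',\,|w|=2}\rho_w.
\end{equation}
In particular, $\theta\in V$.

\begin{prop}\label{PropBounded}
If $G=M_n$, then $0$ is the only bounded function in $V$. If $G=F_n$, then the bounded functions in $V$ are the multiples of $\theta$.
\end{prop}

\begin{proof}
Let $f=\sum_{w\in W_0}c_w\rho_w$ be bounded. The words $a^j$ and $z^j$ are not normal for $j\geq2$, so $f(a^k)=kc_a$ and $f(z^k)=kc_z$. Hence $c_a=c_z=0$.

Choose $N\geq 1$ as in Subsection \ref{SubsecPadding}. In $\widetilde v$, each letter of the left pad is $\lambda$ of the letter after it, and each letter of the right pad is $\mu$ of the letter before it. An occurrence of length at least $2$ which begins in the left pad or ends in the right pad is therefore not normal, and has weight $0$. Thus only single letters contribute to $g$ and $h$, and \eqref{Key} becomes
\[
f(v)=C-c_{\lambda(v)}-c_{\mu(v)}\qquad(v\neq e).
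\]
If $G=M_n$, this reads $f(v)=C$, and $C=f(a)=0$. If $G=F_n$, it reads
\[
f(v)=C-c_b\,L_{a^{-1}}(v)-c_{b^{-1}}R_a(v).
\]
Since $f(a^{-1})=f(a)=0$, we get $c_b=c_{b^{-1}}=C$, and so $f=C\theta$.
\end{proof}

\subsection{Bases for $\Chat(M_n)$, $\Chat(F_n)$ and $\Bhat(F_n)$}

\begin{proof}[Proof of Theorem \ref{ThmBasis}]
By Lemma \ref{LemBasic}(ii), the $\rho_w$ with $w\in W_0$ are a basis of $V$. Since $\rho_e=\sum_s\rho_s$ and all letters are normal, we may exchange $\rho_a$ for $\rho_e$. This gives a basis of $V$ indexed by $W$ if $G=M_n$, and by $W'\cup\{a^{-1}\}$ if $G=F_n$.

(i) By Lemma \ref{LemSpan} and Proposition \ref{PropBounded}, the map $V\to\Chat(M_n)$ is an isomorphism.

(ii) By the same two results, $V/\R\theta\to\Chat(F_n)$ is an isomorphism. The coefficient of $\rho_b$ in \eqref{Theta} is $1$, so omitting $\rho_b$ from our basis of $V$ gives a basis of the quotient.

(iii) For a function $f$ on $F_n$ put $f^*(v):=f(v^{-1})$. Then $\rho_w^*=\rho_{w^{-1}}$ and $\theta^*=\theta$. The set $W_0$ is closed under inversion, and it is the disjoint union of $W_+$ and $W_+^{-1}$.

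Given a word $w$, Lemma \ref{LemSpan} yields $\rho_w\sim\sum_{u\in W_0}c_u\rho_u$. Applying $f\mapsto f-f^*$ gives $\phi_w\sim\sum_{u\in W_0}c_u\phi_u$. Since $\phi_{u^{-1}}=-\phi_u$, the classes $[\phi_u]$ with $u\in W_+$ span $\Bhat(F_n)$.

Finally, suppose that $f=\sum_{u\in W_+}c_u\phi_u$ is bounded. Then $f\in V$, so $f$ is a multiple of $\theta$ and $f^*=f$. But also $f^*=-f$. Hence $f=0$, and all $c_u$ vanish by Lemma \ref{LemBasic}(ii).
\end{proof}

\end{document}
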